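# Attenuation Law for Dissipative Solitary Waves in Granular Crystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a decay law for highly nonlinear solitary waves in an uncompressed Hertzian chain with weak dissipation. For a damping force of exponent $\alpha$ and strength $\epsilon$, the peak force at the $n$th contact is proportional to $[1+(5\alpha-6)\kappa\epsilon n]^{-6/(5\alpha-6)}$, with $\kappa$ given by integrals of the undamped profile. The relative error is uniformly small until the pulse retains only a fraction $O(\epsilon)$ of its energy. The result covers the discrete-Laplacian damping fitted to steel, brass and teflon chains, as well as dashpots and viscoelastic contacts. For damping that acts pairwise through the contacts, we also prove that a secondary pulse follows the primary one.

## *Introduction.*

Chains of touching elastic beads are among the simplest experimental realizations of Fermi–Pasta–Ulam lattices. Without precompression they carry no sound, and energy travels in the narrow solitary waves discovered by Nesterenko [1], whose existence is rigorously established [2].

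In the laboratory these waves decay. Carretero-González *et al.* [3] modeled the loss by a discrete Laplacian of the velocities raised to a power $\alpha$. Matching simulations to experiments gave $\alpha=1.81$, $1.68$ and $1.85$ for steel, teflon and brass. They also asked for which prefactors a secondary pulse emerges. Rosas *et al.* [4] had found such pulses numerically for linear dashpots, and described the primary pulse by an ansatz with a fitted decay rate. Other damping laws and loading regimes have been studied since [5]. Formal amplitude equations follow from energy balance, in the tradition of Ott and Sudan [6], or from Starosvetsky's maps for on-site perturbations [7].

To our knowledge, however, no such amplitude law has been proved for the lattice equations. Rigorous results for dissipative chains concern steady fronts [8]. The stability theory of lattice solitary waves treats conservative chains near the sonic or hard-sphere limit [9], and the Toda lattice [10].

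In this Letter we derive the attenuation law with error bounds, using no continuum approximation and no stability hypothesis. We then use it to establish the secondary pulse.

## *Setup.*

Let $y_n$ and $v_n$ be the displacement and velocity of bead $n\in\mathbb Z$. Put $r_n=y_{n-1}-y_n$ and $\delta_n=\max\{r_n,0\}$. In scaled units,
$$\dot r_n=v_{n-1}-v_n,\qquad \dot v_n=\delta_n^{3/2}-\delta_{n+1}^{3/2}+\epsilon G_n. \tag{1}$$
We interlace the variables as $s_{2n}=v_n$ and $s_{2n-1}=r_n$, with energies $H_{2n}=\frac12v_n^2$ and $H_{2n-1}=\frac25\delta_n^{5/2}$.

Let $\mathcal Af(x)=\int_{x-1/2}^{x+1/2}f$. For $\epsilon=0$, a wave of unit speed is $u_j(t)=W(t-j/2)$ for even $j$ and $u_j(t)=R(t-j/2)$ for odd $j$, where
$$R=\mathcal AW,\qquad W=\mathcal AF,\qquad F=R^{3/2}. \tag{2}$$
We denote its energy by $E$ and its momentum by $P=\int W=\int R=\int F$.

**Lemma 1.** *Equation (2) has a smooth, positive, even, log-concave solution with $P^2<10.63$. Each profile $f\in\{R,W,F\}$ satisfies $f(x+1)/f(x)\to0$ as $x\to\infty$, and $|f'/f|\le C(9/4)^{|x|}$.*

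*Proof.* We adapt the iteration of [11]. Maximize $\mathcal J(W)=\|\mathcal AW\|_{5/2}/\|W\|_2$ over even log-concave functions. This class is preserved by $\mathcal TW=\mathcal A(\mathcal AW)^{3/2}$. If $\|W\|_2=1$, Hölder's inequality gives
$$\mathcal J^{5/2}=\langle \mathcal TW,W\rangle\le\|\mathcal TW\|_2,\qquad \|\mathcal TW\|_2^2\le\mathcal J^{3/2}\|\mathcal A\mathcal TW\|_{5/2}.$$
Thus $\mathcal J(\mathcal TW)\ge\mathcal J(W)$, with equality only if $\mathcal TW$ is a multiple of $W$.

Applying $\mathcal T$ and normalizing makes a maximizing sequence uniformly bounded and Lipschitz. The bounds $W(0)\ge\mathcal J^5$ and $W(x)\le|2x|^{-1/2}$, with log-concavity, give uniform exponential decay. A maximizer therefore exists, and a multiple of it solves (2). It is positive because $\mathcal T$ enlarges supports, and hence it is smooth.

For $x\ge1$, Eq. (2) gives $\frac18R(x-\frac12)^{3/2}\le R(x)\le R(x-1)^{3/2}$. The upper bound yields the claim on ratios. The lower bound yields $|\log f|\le C(9/4)^{|x|}$, and concavity of $\log f$ then bounds $f'/f$.

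Finally, let $Q=\int W^2=\int R^{5/2}$, so that $\max\mathcal J=Q^{-1/10}$. Hölder's inequality and $\int R=\int R^{3/2}$ give $P\le Q$. For $\Gamma=e^{-6x^2/5}$ we have $\mathcal J(\mathcal A\Gamma)\ge\|\mathcal A\Gamma\|_2/\|\Gamma\|_{5/3}$. Here $\int\Gamma^{5/3}=\sqrt{\pi/2}$, and by Jensen's inequality
$$\|\mathcal A\Gamma\|_2^2=\sqrt{5\pi/12}\int_{-1}^1(1-|x|)e^{-3x^2/5}dx\ge\sqrt{5\pi/12}\,e^{-1/10}.$$
Hence $Q^2\le\frac{\pi e}{2}(\frac65)^5<10.63$. ∎

We use this wave throughout. Its profiles and their derivatives decay faster than every exponential.

## *Model.*

Let $\Sigma_c$ multiply velocities by $c^5$ and overlaps by $c^4$. Then $\Sigma_cu(ct)$ is the wave of speed $c$, with energy $c^{10}E$. Our main examples of damping are the Laplacian law of [3],
$$G_n=\operatorname{sgn}(\dot\delta_n-\dot\delta_{n+1})\,|\dot\delta_n-\dot\delta_{n+1}|^\alpha, \tag{3}$$
taken with the sign that damps, and the *contact laws*
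$$G_n=D_n-D_{n+1},\qquad D_n=\omega_n\delta_n^a|\dot r_n|^b\operatorname{sgn}\dot r_n. \tag{4}$$
In (4), $b\ge1$, either $a=0$ or $a\ge\frac12$, and $\alpha=b+4a/5$. The switch $\omega_n\in[0,1]$ equals $1$ for $r_n>0$ and $0$ for $r_n<0$.

More generally, we allow any law with the following properties.

- **(H1)** When $\delta_n,\delta_{n+1}>0$, we have $G_n=G(s_{2n-2},\dots,s_{2n+2})$. The function $G$ is $\frac12$-Hölder on bounded sets, and $G\circ \Sigma_c=c^{5\alpha}G$.
- **(H2)** At all times, $|G_n|\le C\big(\sum_{|j-2n|\le2}H_j\big)^{\alpha/2}$.
- **(H3)** Either $\alpha>1$, or the law is the linear dashpot ($a=0$, $b=1$).
- **(H4)** $K=-\int W\mathcal G>0$, where $\mathcal G(t)$ is $G_0$ evaluated on $u(t)$.

Solutions are componentwise absolutely continuous, have locally bounded energy, and are continued as long as the energy stays bounded. Our results hold for every solution. This includes Filippov solutions, which arise by smoothing the jump at $r_n=0$ and passing to a limit.

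Both examples satisfy (H1) and (H2). For (4), $K=\int R^a|R'|^{b+1}>0$. The force (3) is not pairwise, so its sign needs an argument. The range below contains all the fitted exponents of [3] with their error bars.

**Lemma 2.** *The law (3) satisfies (H4) for $1<\alpha\le9/4$.*

*Proof.* Let $\Delta W=W(\cdot+1)-2W+W(\cdot-1)$ and $I_\pm=\int W(\Delta W)_\pm$. Then $I_--I_+=N:=\int R'^2$. Unimodality gives $\Delta W\le W(0)\le F(0)$. By Jensen's inequality,
$$K\ge P^{1-\alpha}(I_++N)^\alpha-F(0)^{\alpha-1}I_+.$$
Minimizing $(I_++N)^\alpha/I_+$ over $I_+$ shows that $K>0$ if $m_\alpha N>PF(0)$. Here $m_\alpha=\alpha^{\alpha/(\alpha-1)}/(\alpha-1)$ decreases in $\alpha$, and $m_{9/4}>3.44$.

By Cauchy–Schwarz, $2F(0)=\int|F'|\le\frac32\sqrt{PN}$ and $\int R^2\ge P$. The sharp Nash inequality [12], $\|R\|_2^6\le\frac{27}{16\pi^2}\|R'\|_2^2\|R\|_1^4$, then gives $PN\ge16\pi^2/27$. The geometric mean of these two lower bounds on $PN$ is $\frac{16\pi}{9\sqrt3}F(0)>3.22F(0)$. Since $3.44\times3.22>10.63>P^2$, the claim follows. ∎

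## *Determining the attenuation.*

Set
$$\sigma=5\alpha-6,\qquad\kappa=\frac{K}{10E},\qquad\bar c(x)=(1+\sigma\kappa x)^{-1/\sigma},$$
with $\bar c(x)=e^{-\kappa x}$ if $\sigma=0$. Let $(Sz)_j=z_{j+2}$, and let $\mathcal X$ be the space with norm $\|z\|^2=\sum e^{2j}|z_j|^2$.

**Theorem 1.** *For each law satisfying (H1)–(H4) there are $M,C,\mu_0>0$ with the following property. Suppose that $0<\epsilon\le\mu\le\mu_0$ and*
$$\sum_j(1+e^{2j})|s_j(0)-u_j(0)|^2\le\mu .$$
*Let $n_*$ be the last $n$ before $\bar c(\epsilon n)^{10}$ falls below $2M\mu$. Then there are times $0=t_0<\dots<t_{n_*}$, speeds $c_n$ and phases $\tau_n$ such that*
$$\Sigma_{c_n}^{-1}S^ns(t_n)=u(\tau_n)+z^n,\qquad|\tau_n|+\|z^n\|\le C\mu^{1/2}, \tag{5}$$
*and $c_n=\bar c(\epsilon n)[1+O(\mu^{1/3})]$. Uniformly for $1\le n\le n_*$, the peak force is*
$$F_m(n):=\max_{0\le t\le t_{n_*}}\delta_n^{3/2}=F(0)\,(1+\sigma\kappa\epsilon n)^{-6/\sigma}\,[1+O(\mu^{1/3})]. \tag{6}$$
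*For $\alpha>6/5$, both relative errors are $O(\mu^{1/2})$.*

With $\mu=\epsilon$, the theorem follows the pulse until its force has dropped to order $\epsilon^{3/5}$. For $\sigma>0$ this takes of order $\epsilon^{-1-\sigma/10}$ beads, far beyond the usual perturbative range $1/\epsilon$. Table I lists the main cases.

| Damping | $\alpha$ | Leading term of $F_m(n)/F(0)$ |
|---|---|---|
| Linear dashpot [4] | $1$ | $(1-\kappa\epsilon n)^6$ |
| Scale invariant | $6/5$ | $e^{-6\kappa\epsilon n}$ |
| Kuwabara–Kono, $\delta^{1/2}\dot\delta$ | $7/5$ | $(1+\kappa\epsilon n)^{-6}$ |
| Laplacian law [3] | $7/4$ | $(1+\frac{11}4\kappa\epsilon n)^{-24/11}$ |
| Hunt–Crossley, $\delta^{3/2}\dot\delta$ | $11/5$ | $(1+5\kappa\epsilon n)^{-6/5}$ |

*Table I. Attenuation for $n\le n_*$. The constant $\kappa$ depends on the law.*

The proof has two parts. We first show that linear disturbances fall behind the wave. We then advance the damped pulse one bead at a time while bounding the energy of its wake.

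## *Relaxation of the pulse shape.*

Define $(q_j,k_j)=(W,1)$ for even $j$ and $(F,\frac32R^{1/2})$ for odd $j$, evaluated at $t-j/2$. Then $\dot q_j=k_j(q_{j-1}-q_{j+1})$, and the undamped linearization is
$$\dot z_j=k_{j-1}z_{j-1}-k_{j+1}z_{j+1}. \tag{7}$$
As in [9], let $\mathcal Mz(0)=Sz(1)$. Translation and scaling give the modes $\xi_1=\dot u(0)$ and $\xi_2=\partial_c\Sigma_cu(0)|_{c=1}$, with $\mathcal M\xi_1=\xi_1$ and $\mathcal M\xi_2=\xi_2+\xi_1$. Equation (7) conserves $\ell_t(z)=\sum q_j(t)z_j$. We have $\ell_0(\xi_1)=0$ and $\ell_0(\xi_2)=10E$.

**Lemma 3.** *There is an invariant splitting $\mathcal X=\operatorname{span}(\xi_1,\xi_2)\oplus\mathcal X_s$ such that $\mathcal M$ has spectral radius less than one on $\mathcal X_s$. In particular, $\ell_0$ vanishes on $\mathcal X_s$.*

We remove the neutral modes by a transformation and then apply a virial identity. This strategy is inspired by [10] and [13].

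*Proof. Step 1: a transformed lattice.* For a solution of (7), put
$$U_j=\sum_{m\ge0}z_{j+1+2m},\qquad C_j=\sum_{i>j}q_iz_i,\qquad X_j=U_{j+1}-C_j/q_j.$$
Then $\dot U_j=k_jz_j$ and $\dot C_j=q_jk_{j+1}z_{j+1}+q_{j+1}k_jz_j$. Consequently
$$X_{j-1}-X_{j+1}=\frac{C_j}{q_{j+1}}-\frac{C_{j-1}}{q_{j-1}},\qquad \dot X_j=\tilde k_j(X_{j-1}-X_{j+1}), \tag{8}$$
where $\tilde k_j=k_jq_{j-1}q_{j+1}/q_j^2$. The mode $z=\dot u$ has $X=0$.

Let $h_j=1-q_j/(6W(0))$ for even $j$ and $h_j=1$ for odd $j$. Then $Z_j=h_j/q_j$ is a positive solution of the differential equation in (8).

*Step 2: a virial identity.* Put $g_j=\dot q_j/q_j$, $J_j=q_jq_{j+1}$ and $L_j=\int_t^\infty J_j$. The site energies of the wave are $e_j=L_j-L_{j-1}$. They satisfy $10k_je_j=\beta_jq_j^2$, with $\beta_j=5$ for even $j$ and $6$ for odd $j$. Define
$$a_j=\beta_jJ_j+10g_jL_j=\beta_jJ_{j-1}+10g_jL_{j-1},\qquad w_j=a_j/h_j.$$
Direct substitution gives
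$$\Psi_j:=\frac{a_j}{q_j\tilde k_j}=10\Big(\frac{L_j}{q_{j+1}}-\frac{L_{j-1}}{q_{j-1}}\Big),\qquad\dot\Psi_j=w_{j-1}Z_{j-1}-w_{j+1}Z_{j+1}.$$
Write $X_j=Z_j\chi_j$ and $V_j=\Psi_jZ_j|\chi_j|^2=w_j|X_j|^2/\tilde k_j$. Using (8) for both $X$ and $Z$, we obtain
$$\dot V_j=\Theta_{j-1}-\Theta_j-Z_{j-1}Z_j(w_j-w_{j-1})|\chi_j-\chi_{j-1}|^2, \tag{9}$$
where $\Theta_j=Z_jZ_{j+1}[(w_{j+1}-w_j)|\chi_j|^2+2w_j\operatorname{Re}\chi_j\bar\chi_{j+1}]$.

*Step 3: the weight $w_j$ increases with $j$.* The logarithmic derivative of $\mathcal Af$ is a weighted average of $f'/f$. Log-concavity therefore gives $g_j\le g_{j+1}$ for all $j$, and $g_{j-1}\le\frac23g_j\le g_{j+1}$ for odd $j$. On the link $(j,j+1)$, let $v$ be the value of $q$ at the even site, and put $\vartheta=v/(6W(0))\le\frac16$.

For even $j$, the difference $w_{j+1}-w_j$ has the sign of
$$(1-6\vartheta)J_j+10L_j[(1-\vartheta)g_{j+1}-g_j].$$
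The bracket is nonnegative because $\frac23\le1-\vartheta\le1$.

For odd $j$, the difference has the sign of
$$\Omega=10L_j[g_{j+1}-(1-\vartheta)g_j]-(1-6\vartheta)vf.$$
Here $v=W(x)$, $f=F(x+\frac12)$ and $L_j=\int_x^\infty W(y)F(y+\frac12)\,dy$. Let $r=\int_x^{x+1}W$.

Suppose first that $x\le0$. We claim that $L_j\ge\frac45f\int_x^0W$. For $x\ge-\frac12$ this follows from $L_j\ge e_j=\frac25rf$ and $r\ge2\int_x^0W$. It extends to $x<-\frac12$ because $F(y+\frac12)\ge f$ on $[x,-\frac12]$. Log-concavity also gives $W(0)-v\le g_{j+1}\int_x^0W$. The bracket in $\Omega$ is at least $\vartheta g_{j+1}$, so $\Omega\ge\frac13(1-6\vartheta)vf$.

Suppose next that $x\ge0$. Then $f\le v$, and $W(x+1)=pv$ with $p\le1$. Chebyshev's integral inequality gives
$$L_j\ge\tfrac25rf+\tfrac12p^2v^2=\int_x^{x+1}W(y)F(y+\tfrac12)\,dy\ge prv. \tag{10}$$
Log-concavity gives $r\ge\sqrt p\,v$. Dividing (10) by $rv$ yields $p-\frac12p^{3/2}\le\frac25$, so $p<0.7$. It follows that $5(1-p)L_j\ge rf$: use $L_j\ge\frac25rf$ if $p\le\frac12$, and $L_j\ge prf$ otherwise. The bracket in $\Omega$ is at least
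$$(\tfrac13-\vartheta)|g_j|=(1-3\vartheta)(1-p)v/(2r).$$
Hence $\Omega\ge3\vartheta vf$.

Thus $w_j$ is nondecreasing, and strictly increasing for large $j$. Since $w_j\to0$ as $j\to-\infty$, it is nonnegative.

*Step 4: a hypothetical extra mode.* If the odd $k_j$ are set to zero, the generator of (7) has square zero and commutes with $S$. The discarded part is compact, and $\|S\|=e^{-2}$. So the essential spectral radius of $\mathcal M$ is at most $e^{-2}$, and the spectral subspace for $|\lambda|\ge1$ is finite dimensional.

Suppose its dimension exceeds two. Restricting to $\ker\ell_0$ and factoring out $\xi_1$, we find $z\notin\mathbb C\xi_1$ with
$$\ell_0(z)=0,\qquad \mathcal Mz-\lambda z\in\mathbb C\xi_1,\qquad|\lambda|\ge1.$$
The corresponding solution satisfies $X_{j+2}(t+1)=\lambda X_j(t)$.

We check that (9) can be summed over $j$, uniformly for $0\le t\le1$. Note that $|z_j|,|U_j|\le Ce^{-j}$.

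As $j\to-\infty$, we have $C_j=-\sum_{i\le j}q_iz_i$, so $|X_j|\le Ce^{|j|}$. Also $w_j\le CJ_{j-1}$, because $g_j\le0$. Therefore $V_j\le Cq_j^2k_j^{-1}e^{2|j|}$ is summable, and $|\Theta_j|\le Cq_{j+1}^2e^{2|j|}\to0$.

As $j\to+\infty$, the bound $\|\mathcal M^{-m}z\|\le C(1+m)$ gives
$$|z_j(t-m)|+|U_j(t-m)|\le C(1+m)e^{-j-2m}.$$
Thus $U_j=\int_{-\infty}^tk_jz_j$. Since $k_j$ increases on this range, $|U_j|\le Ck_je^{-j}$. Lemma 1 gives $q_j/q_{j+1}\le2g_{j+1}/k_{j+1}$ and $w_j\le Cg_j\le C(3/2)^j$. Together with $|C_j|\le Cq_{j+1}e^{-j}$, these imply
$$|\chi_j|^2/J_j\le C(3/2)^je^{-2j}.$$
Because $g_j\le k_jq_{j-1}/q_j$, we have $V_j\le C|\chi_j|^2/J_j$, which is summable. Finally, $|\Theta_j|\le C(9/4)^je^{-2j}\to0$.

*Step 5: contradiction.* By (9), $\sum V_j$ is nonincreasing. It is nonnegative and is multiplied by $|\lambda|^2\ge1$ over one period. So the last term of (9) vanishes identically.

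Hence $\chi_j$ is independent of $j$ for large $j$, and it is zero there because it decays. The differential equation in (8) propagates $X_j=0$ to all $j$. The first identity in (8) then makes $C_j/J_j$ independent of $j$, which means $z\in\mathbb C\xi_1$. This is a contradiction. ∎

## *Following the pulse along the chain.*

We now prove Theorem 1. Choose an equivalent norm $|\cdot|_*$ in which $\mathcal M$ strictly contracts $\mathcal X_s$. The map $(c,\tau,z)\mapsto\Sigma_c(u(\tau)+z)$ is a local $C^2$ diffeomorphism from $\mathbb R^2\times\mathcal X_s$ to $\mathcal X$ at $(1,0,0)$. This gives (5) for $n=0$, with $c_0=1+O(\mu^{1/2})$.

Given (5) with $z^n\in\mathcal X_s$, set $t_{n+1}=t_n+(1-\tau_n)/c_n$. After shifting and rescaling, step $n$ is a solution $u(t)+z(t)$ of (1) on $[\tau_n,1]$, with damping strength
$$\epsilon_n=\epsilon c_n^\sigma .$$
The weighted norm does not control the distant wake. We therefore also track the relative energy
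$$\mathcal H=\sum_j(H_j-e_j-q_jz_j),$$
whose terms are nonnegative by convexity. Let $\mathcal H_n$ be its value at the start of step $n$, and put $b_n=\|z^n\|+|\tau_n|+\epsilon_n$. Initially $\mathcal H_0\le C\mu$.

**Lemma 4.** *There are $\rho<1$ and $C$ such that, for small $\eta$ and $b_n,\mathcal H_n\le\eta$, the decomposition in (5) exists at $n+1$, and*
$$|z^{n+1}|_*\le\rho|z^n|_*+C\epsilon_n,\qquad|\tau_{n+1}|\le C(\|z^n\|+\epsilon_n), \tag{11}$$
$$\log(c_{n+1}/c_n)=-\kappa\epsilon_n+O(b_n^{3/2}), \tag{12}$$
$$(c_{n+1}/c_n)^{10}\mathcal H_{n+1}\le\mathcal H_n+Cb_n^2+C\epsilon_n\mathcal H_n^{(1+\alpha)/2}. \tag{13}$$
*The last term of (13) is absent for the dashpot.*

*Proof.* By Young's inequality, $H_j$ is at most a constant times the sum of $e_j$ and the $j$th term of $\mathcal H$. At a contact with unperturbed overlap $R$, the inequality $|x^{3/2}-y^{3/2}|\ge|x-y|^{3/2}$ gives
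$$|\delta-R|\le C\mathcal H^{2/5}. \tag{14}$$
Let $\nu_j$ be the remainder after linearizing the Hertz force, with $\nu_j=0$ for even $j$. Then
$$|\nu_j|\le C\mathcal H^{1/5}|z_j|,\qquad|\nu_j|\le Cz_j^2/\sqrt R .$$
The perturbation obeys (7) with the added terms $\nu_{j-1}-\nu_{j+1}$ and, at $j=2m$, $\epsilon_nG_m$.

While $\mathcal H\le1$, (H2) gives $|G_m|\le C\max_{|j-2m|\le2}|s_j|$. Gronwall's inequality, applied first with truncated weights, yields $\|z(t)\|\le C(\|z^n\|+\epsilon_n)$. Summation by parts gives
$$\frac{d}{dt}\ell_t(z)=-\sum\dot u_j\nu_j+\epsilon_n\sum q_{2m}G_m,\qquad \dot{\mathcal H}=\sum\dot u_j\nu_j+\epsilon_n\sum z_{2m}G_m. \tag{15}$$
Since $R'/\sqrt R$ decays faster than every exponential, $\sum\dot u_j\nu_j=O(\|z\|^2)$. By (H2),
$$\sum z_{2m}G_m\le C\|z\|+C\mathcal H^{(1+\alpha)/2}.$$
For the dashpot this sum equals $-\sum\omega_m(\dot u_{2m-1}+\dot z_{2m-1})\dot z_{2m-1}$, which is at most $C\|z\|$. Hence $\mathcal H(t)$ obeys the bound on the right of (13) throughout the step. In particular, it stays below $1$.

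Duhamel's formula now gives
$$\hat z:=Sz(1)=\mathcal Mz^n+O(\eta^{1/5}\|z^n\|+\epsilon_n).$$
Write $u(0)+\hat z=\Sigma_c(u(\tau_{n+1})+z^{n+1})$ and set $c_{n+1}=c\,c_n$. Up to $O(\|\hat z\|^2)$, the vector $z^{n+1}$ is the projection of $\hat z$ onto $\mathcal X_s$. This proves (11).

Likewise, $c^{10}E=E+\ell_0(\hat z)+O(b_n^2)$. Computing the total energy in the two decompositions gives
$$E+\ell_0(\hat z)+\mathcal H(1)=c^{10}\big[E+\ell_{\tau_{n+1}}(z^{n+1})+\mathcal H_{n+1}\big].$$
On $\mathcal X_s$ we have $\ell_\tau(z)=O(|\tau|\|z\|)$, so (13) follows.

It remains to evaluate the work of the damping. Let $\zeta_m=\max_{|j-2m|\le2}|z_j|$. If $\zeta_m$ is smaller than both overlaps $u_{2m\pm1}$, then (H1) gives $|G_m-\mathcal G(t-m)|\le C\zeta_m^{1/2}$.

Otherwise $q_{2m}\le C\zeta_m^{1/2}$, because the Lipschitz bound on $W$ implies $W(x)^2\le CR(x\pm\frac12)$. In that case (H2) bounds both forces by $C(\zeta_m+\max_{|j-2m|\le2}u_j)$. Summing over both cases,
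$$\int_{\tau_n}^1\sum_mq_{2m}G_m\,dt=-K+O(b_n^{1/2}).$$
By (15), $\ell_0(\hat z)=-K\epsilon_n+O(b_n^{3/2})$, which proves (12). ∎

*Proof of Theorem 1.* Put $\mathcal W_i=c_i^{10}\mathcal H_i$, the relative energy in the original units. Suppose that for all $i\le n$,
$$c_i^{10}\ge M\mu,\qquad b_i\le\eta,\qquad\mathcal W_i\le2C_1\mu.$$
The constant $C_1$ is chosen below, independently of $M\ge1$. For large $M$, Lemma 4 applies at each of these steps.

For small $\eta$, (12) gives $\rho^{1/2}\le\epsilon_{i+1}/\epsilon_i\le\rho^{-1/2}$. Then (11) and (12) yield
$$b_i\le C(\mu^{1/2}\rho^i+\epsilon_i),\qquad\log\frac{c_{i+1}}{c_i}=-\kappa\epsilon_i+O(\epsilon_i^{3/2}+\mu^{3/4}\rho^i). \tag{16}$$
Therefore, for $i\le m\le n+1$,
$$c_m\le2c_i\exp\Big(-\frac\kappa2\sum_{l=i}^{m-1}\epsilon_l\Big).$$
In particular $c_i\le3$. Since $\sigma\ge-1$, we get $\epsilon_i\le C\mu^{9/10}$, and so $b_{n+1}\le C\mu^{1/2}\le\eta$. Comparison with the integral of an exponential also gives, for each $\gamma>0$,
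$$\sum_{i\le n}\epsilon_ic_i^\gamma\le C_\gamma,\qquad\sum_{i\le n}\epsilon_ic_i^{-\gamma}\le C_\gamma c_n^{-\gamma}. \tag{17}$$

The first sum, with $\gamma=10+\sigma$, bounds the source terms in (13):
$$\mathcal W_0+C\sum c_i^{10}b_i^2\le C\mu+C\epsilon\sum\epsilon_ic_i^{10+\sigma}\le C_1\mu .$$
This defines $C_1$. For $\alpha>1$, the second sum bounds the amplification:
$$\sum\epsilon_i\mathcal H_i^{(\alpha-1)/2}\le C(2C_1/M)^{(\alpha-1)/2}.$$
For large $M$, iterating (13) thus gives $\mathcal W_{n+1}\le2C_1\mu$. The construction continues until $c_n^{10}<M\mu$.

Now let $\Lambda(c)=(c^{-\sigma}-1)/\sigma$, or $-\log c$ if $\sigma=0$. Multiplying the second relation in (16) by $c_i^{-\sigma}\le C\rho^{-i/2}$ and summing, we find
$$\Lambda(c_n)=\kappa\epsilon n\big[1+O(\max_i\epsilon_i^{1/2})\big]+O(\mu^{1/2}).$$
For $n\le n_*$, the relative error between $c_n$ and $\bar c(\epsilon n)$ is therefore:

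- $O(\mu^{1/2})$ if $\sigma>0$;
- $O(\mu^{1/2}|\log\mu|)$ if $\sigma=0$;
- $O(\mu^{9/20-1/10})$ if $\sigma<0$.

Each is $O(\mu^{1/3})$, so the construction reaches $n_*$.

Finally, during step $i$,
$$r_n=c_i^4\big[R(i-n+t+\tfrac12)+z_{2(n-i)-1}(t)\big]. \tag{18}$$
Fix a large $d_0$. Over the steps with $|i-n|\le d_0$, the maximum of $r_n$ is $c_n^4[R(0)+O(\mu^{1/2})]$. For earlier steps, the bracket is $O(e^{-2(n-i)})$ and $c_i/c_n\le e^{C\mu^{1/2}(n-i)}$. For later steps, $c_i\le2c_n$ and (14) applies with $\mathcal H\le C\eta$. In both ranges $\delta_n<\frac12c_n^4R(0)$. This proves (6). ∎

## *Secondary pulses.*

Rosas *et al.* [4] attributed the secondary pulse to the compression that the weakening primary pulse leaves behind it. The next result proves that such a pulse forms, and that its impulse does not vanish as $\epsilon\to0$. Define
$$B=5\kappa P+\int\mathcal G .$$
For contact laws $\int\mathcal G=0$, so $B>0$.

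**Theorem 2.** *Take $\mu=\epsilon$ in Theorem 1. Assume either a contact law, or $\alpha>7/5$ and $B>0$. Fix $x>0$ with $1+\sigma\kappa x>0$, and let $n=\lfloor x/\epsilon\rfloor$. There are $T,C>0$ such that, for all small $\epsilon$, some time $t_*=O(1/\epsilon)$ after the primary peak satisfies*
$$\delta_n(t_*)^{3/2}\le C\epsilon^{27/20},\qquad I:=\int_{t_*}^{T\epsilon^{-6/5}}\delta_n^{3/2}\,dt\ge1/C .$$
*On this time interval the force rises again, to a maximum between $\epsilon^{6/5}/C$ and $C\epsilon^{3/5}$.*

*Proof.* Fix $0<h<x$ with $1+\sigma\kappa(x+h)>0$. Put $l=\lfloor h/\epsilon\rfloor$, $d=\lfloor\frac1{20}\log\frac1\epsilon\rfloor$ and $t_*=t_{n+d}$.

While the pulse is within $2d$ beads of the window $|m-n|\le l$, Eq. (16) gives $b_i=O(\epsilon)$. By (18), $\delta_n(t_*)\le C\epsilon e^{2d}\le C\epsilon^{9/10}$, which is the first claim. Also by (18), each contact $m$ in the window transmits the elastic impulse $P\bar c(\epsilon m)^5+o(1)$ before time $t_{m+d}$.

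The energy located more than $d$ beads from the crest is $O(\epsilon)$, because $\mathcal W_i\le C\epsilon$. This bound remains available up to time $T\epsilon^{-6/5}$, with a constant independent of $T$. Indeed, if $\alpha>7/5$, then
$$t_{n_*}\ge C^{-1}\epsilon^{-1-(1+\sigma)/10}\gg\epsilon^{-6/5}.$$
For a contact law, the total energy is $O(\epsilon)$ at $t_{n_*}$ and never increases. This proves the upper bound $C\epsilon^{3/5}$ on the force.

Consider $Y=\sum_m(l-|m-n|)_+\,r_m$. Then $Y(0)$ and $\dot Y(0)$ are $o(1)$, and
$$\ddot Y=\delta_{n-l}^{3/2}-2\delta_n^{3/2}+\delta_{n+l}^{3/2}+\epsilon\Big(\sum_{m=n-l}^{n-1}-\sum_{m=n}^{n+l-1}\Big)G_m. \tag{19}$$
For a contact law, the sums telescope to three forces $D_m$. Each is $O(1)$ for a time $O(d)$ and $O(\epsilon^{1/2})$ otherwise. Their contribution to $\dot Y$ is $o(1)$.

For $\alpha>7/5$, Hölder's inequality shows that beads farther than $d$ from the crest contribute $O(\epsilon^{\min(\alpha,2)})$ to $\ddot Y$, hence $o(1)$ to $\dot Y$. By (H1), (H2) and dominated convergence, the beads near the crest receive the damping impulse $\epsilon c_i^{5+\sigma}[\int\mathcal G+o(1)]$ during step $i$.

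Now integrate (19). Use $(\bar c^5)'=-5\kappa\bar c^{5+\sigma}$, and discard the nonnegative later impulses at $n\pm l$. For $t\ge t_{n+l+2d}=O(1/\epsilon)$, this gives
$$\dot Y\ge\gamma_0-2I-o(1),\qquad\gamma_0=B\Big(\int_{x-h}^x-\int_x^{x+h}\Big)\bar c^{5+\sigma}>0 .$$
At earlier times, $\dot Y\ge-C-2I$.

On the other hand, at $t=T\epsilon^{-6/5}$ the energy bound gives
$$Y\le l\sum_{|m-n|\le l}\delta_m\le Cl^{8/5}\epsilon^{2/5}\le C\epsilon^{-6/5}.$$
Thus $2I\ge\gamma_0-C/T-o(1)$. For large $T$ we obtain $I\ge\gamma_0/4$, and the lower bound on the maximum follows. ∎

## *Conclusions.*

We have proved that a Hertzian solitary wave keeps its shape under weak damping and decays according to (6). Over its range of validity, this law is algebraic for $\alpha>6/5$ and exponential at $\alpha=6/5$. For smaller $\alpha$ it extrapolates to zero at a finite distance. The exponents measured in [3] lie in the algebraic regime, where $F_m^{-(5\alpha-6)/6}$ is, to leading order, linear in the bead number.

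To the same order, damping laws with equal $\alpha$ and $\kappa\epsilon$ produce the same primary pulse. At weak damping, attenuation data therefore determine the exponent but do not single out the Laplacian form. For every contact law, a secondary pulse appears at all sufficiently small positive prefactors.

Several questions remain open. Our initial data lie near a solitary wave, so its formation from a striker impact is not covered. The smallness thresholds are not explicit, so we neither locate the largest prefactor that permits a secondary pulse nor verify that the experiments of [3] fall within them. For the Laplacian law with $1<\alpha\le9/4$, Theorem 1 holds without further hypotheses, but Theorem 2 also needs $\alpha>7/5$ and the sign of $B$, which we have not determined.

## References

[1] V. F. Nesterenko, *Dynamics of Heterogeneous Materials* (Springer, 2001).

[2] G. Friesecke and J. Wattis, Commun. Math. Phys. **161**, 391 (1994); R. S. MacKay, Phys. Lett. A **251**, 191 (1999).

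[3] R. Carretero-González, D. Khatri, M. A. Porter, P. G. Kevrekidis and C. Daraio, Phys. Rev. Lett. **102**, 024102 (2009).

[4] A. Rosas, A. H. Romero, V. F. Nesterenko and K. Lindenberg, Phys. Rev. Lett. **98**, 164301 (2007); arXiv:0808.0527.

[5] L. Vergara, arXiv:1004.0159; S. Y. Wang and V. F. Nesterenko, arXiv:1504.04344; C. Chong, M. A. Porter, P. G. Kevrekidis and C. Daraio, arXiv:1612.03977 (review).

[6] E. Ott and R. N. Sudan, Phys. Fluids **13**, 1432 (1970).

[7] Y. Starosvetsky, arXiv:1202.0742.

[8] G. James, Nonlinearity **34**, 1758 (2021); M. Herrmann, G. James and K. Matthies, arXiv:2503.19518.

[9] G. Friesecke and R. L. Pego, Nonlinearity **15**, 1343 (2002); **17**, 207 and 229 (2004); M. Herrmann and K. Matthies, arXiv:1709.00948.

[10] T. Mizumachi and R. L. Pego, Nonlinearity **21**, 2099 (2008).

[11] J. M. English and R. L. Pego, Proc. Amer. Math. Soc. **133**, 1763 (2005); M. Herrmann, Proc. Roy. Soc. Edinburgh A **140**, 753 (2010).

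[12] E. A. Carlen and M. Loss, Int. Math. Res. Not. **1993**, 213.

[13] Y. Martel, SIAM J. Math. Anal. **38**, 759 (2006); M. Kowalczyk, Y. Martel and C. Muñoz, J. Eur. Math. Soc. **24**, 2133 (2022).
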